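\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\con}{\operatorname{con}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{A short proof that contraction groups in\\ complete Kac-Moody groups are not closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumgartner, Ramagge and R\'emy proved that in a complete Kac-Moody group of irreducible, non-spherical, non-affine type over a finite field, an element with closed contraction group is topologically periodic. We give a short proof based on the pigeonhole principle. It uses no commutation relations between root groups. It therefore applies to every group with a locally finite twin root datum of such a type, whether or not the root groups are contractive.
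\end{abstract}

\section{Introduction}

The \textbf{contraction group} of an automorphism $\varphi$ of a topological group $H$ is
\[
\con(\varphi):=\{x\in H\colon \varphi^n(x)\to e\text{ as }n\to+\infty\}.
\]
For $h\in H$ we write $\con(h)$ for the contraction group of $x\mapsto hxh^{-1}$. We call $h$ \textbf{topologically periodic} if it lies in a compact subgroup.

Baumgartner and Willis \cite{BW} developed the theory of contraction groups in totally disconnected, locally compact groups, where much depends on whether these subgroups are closed. They are closed for elements of semisimple groups over local fields. Baumgartner, Ramagge and R\'emy \cite{BRR} found that Kac-Moody groups behave in the opposite way. This article gives a simpler proof of their result.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G$ be an abstract Kac-Moody group over a finite field. Write $\Gb$ for the closure of the group of automorphisms that $G$ induces on its positive building, and let $h\in\Gb$.
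\begin{enumerate}
\item If $h$ is topologically periodic, then $\con(h)$ is trivial.
\item If $h$ is not topologically periodic, and $G$ has irreducible, non-spherical, non-affine type, then $\con(h)$ is not closed.
\end{enumerate}
Moreover, unless $G$ has spherical type, some element of $\Gb$ is not topologically periodic.
\end{theorem}

As in \cite{BRR}, the type is that of the Weyl group, so an infinite dihedral Weyl group counts as affine. Marquis \cite{M} studied indefinite Cartan matrices of size two. More recently, Bischof and Marquis \cite{BM} computed the group $\overline{\con(h)}\cap\overline{\con(h^{-1})}$ for every element of a maximal Kac-Moody group, and bounded it in completions of twin root data.

The proof in \cite{BRR} finds a conjugate of a root group inside $\con(h)\cap\con(h^{-1})$. It rests on three results proved elsewhere:
\begin{itemize}
\item[(a)] root groups of Kac-Moody groups are contractive, that is, they fix larger and larger balls deep inside their half-apartments \cite[Proposition~4]{CR};
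\item[(b)] in the types considered, any two disjoint, non-opposite roots are both disjoint from some third root \cite[Theorem~14]{CR};
\item[(c)] the criteria for a contraction group to be closed in \cite[Theorem~3.32]{BW}.
\end{itemize}
We do not look for a contracted root group. Instead we count the ways in which root groups act near an axis of $h$. This makes (a) unnecessary. In place of (b) we need only that each root contains two disjoint roots, which follows from computing three inner products. In place of (c) we need only a statement about compact groups, which we prove directly. All that we quote is the standard background listed in Section~\ref{sec:frame}.

The extension of the Main Theorem to twin root data in \cite{BRR} has (a) as a hypothesis, and the uniform version of (a) fails for some twin root data \cite{Bi}. Our Theorem~\ref{thm:strong} has no such hypothesis.

\section{Framework}\label{sec:frame}

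Let $(W,S)$ be a Coxeter system of finite rank. It acts on the real vector space $E$ with basis $(\alpha_s)_{s\in S}$, preserving the form $\form{\alpha_s}{\alpha_t}=-\cos(\pi/m_{st})$. The \textbf{roots} are the vectors $w\alpha_s$. A root $\alpha$ has the reflection $r_\alpha(v)=v-2\form{v}{\alpha}\alpha$. Each root is positive or negative, and an element of $W$ makes only finitely many positive roots negative. We also use the following fact \cite[Chapters~5 and~6]{H}.

\begin{itemize}
\item[(F0)] Let $(W,S)$ be irreducible. Every proper $W$-invariant subspace of $E$ lies in the radical $E^\perp$ of the form. The form is positive semidefinite only if the type is spherical or affine.
\end{itemize}

Let $G$ be a group with a twin root datum of type $(W,S)$ that is \textbf{locally finite}, meaning that the root groups $U_\alpha$ are finite. Kac-Moody groups over finite fields are examples \cite{R}. Let $X$ be the Davis realization of the positive building, $\A$ its standard apartment and $C$ the fundamental chamber. Let $\Gb$ be the closure of the image of $G$ in the automorphism group of $X$.

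We identify a root $\alpha$ with the set of chambers $wC$ for which $w^{-1}\alpha$ is positive. Inclusion and disjointness of roots refer to these sets. The union of the chambers in $\alpha$ is the closed half-apartment $|\alpha|$. Given two adjacent chambers of $\A$, exactly one root contains the first and not the second. The remaining facts that we need are these; see \cite{AB,D,R}.

\begin{itemize}
\item[(F1)] The space $X$ is complete and CAT(0). Its chambers are compact, and a bounded set meets only finitely many of them. The fixators in $\Gb$ of non-empty bounded sets are compact open subgroups and form a neighborhood basis of $e$. A subset of $\Gb$ is relatively compact if and only if it moves some point within a bounded set.
\item[(F2)] An element $h\in\Gb$ without a fixed point has an \textbf{axis} \cite{Br}. This is a geodesic line $l\colon\R\to X$ with $h.l(t)=l(t+\tau)$ for a constant $\tau>0$.
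\item[(F3)] The sets $\A$ and $|\alpha|$ are closed and convex, and $C=\bigcap_{s\in S}|\alpha_s|$. Any two points of $X$ lie in a common $G$-translate of $\A$. Each element of $W$ is induced by an element of $G$ stabilizing $\A$.
\item[(F4)] Each $U_\alpha$ is non-trivial. A non-trivial element of $U_\alpha$ fixes $|\alpha|$ pointwise and moves every chamber in $-\alpha$.
\end{itemize}

Up to conjugation, (F4) says that the stabilizer of $C$ contains the positive root groups and meets the negative ones trivially.

\section{Geometric consequences of a closed contraction group}\label{sec:closed}

\subsection{Automorphisms of compact groups}

The next proposition is known; it follows from \cite[Theorem~3.32]{BW}. The ideas in its proof are also due to Baumgartner and Willis: part (i) is a form of \cite[Lemma~1]{W}, and parts (ii) and (iii) are a special case of \cite[Theorem~3.8]{BW}. For compact groups the whole argument is brief.

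\begin{proposition}[invariant open subgroups]\label{prop:compact}
Let $\varphi$ be an automorphism of a metrizable profinite group $K$ such that $\con(\varphi)$ is closed. Then $\bigcap_{n\in\Z}\varphi^n(V)$ is open for every open normal subgroup $V$ of $K$.
\end{proposition}

\begin{proof}
For $I\subseteq\Z$ put $V_I:=\{x\in K\colon\varphi^n(x)\in V\text{ for all }n\in I\}$, and set
\[
V_+:=V_{(-\infty,0]},\qquad V_-:=V_{[0,\infty)},\qquad V_{--}:=\bigcup_{n\ge0}V_{[n,\infty)}.
\]
These are normal subgroups, and $\varphi^{-n}(V_I)=V_{I+n}$. We must show that $V_\Z$ is open. Recall that, by compactness, if closed sets $A_n\subseteq K$ decrease to $A$ and $D$ is closed, then the sets $A_nD$ decrease to $AD$.

(i) \emph{The group $V_-V_+$ is open.} The groups $VV_{[-n,-1]}$ decrease to $VV_{(-\infty,-1]}$. They all contain $V$, which has finite index, so they equal their limit for large $n$. For such $n$, applying $\varphi^{-n}$ gives
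\[
V_{[0,n-1]}\subseteq V_{\{n\}}V_{(-\infty,n-1]}.
\]
If $x\in V_{[0,n-1]}$ is factored accordingly as $yz$, then $z\in V_+$ and $y=xz^{-1}\in V_{[0,n]}$. Hence the open groups $V_{[0,n]}V_+$ are eventually constant. They decrease to $V_-V_+$, which is therefore open.

(ii) \emph{If $V'\subseteq V$ is another open normal subgroup, then $V_{--}\subseteq V'_{--}V_\Z$.} The groups $V_{[-k,\infty)}$, $k\ge0$, decrease to $V_\Z$. So one of them lies in $V'_-V'_+V_\Z$, which is open by (i). Thus for $x\in V_{--}$ and large $n$ we have
\[
\varphi^n(x)=abc\in V_-\qquad\text{with }a\in V'_-,\ b\in V'_+,\ c\in V_\Z.
\]
As $a,c\in V_-$, we get $b\in V_-\cap V_+=V_\Z$. So $\varphi^n(x)\in V'_-V_\Z$, and $x\in V'_{--}V_\Z$.

(iii) \emph{We have $V_{--}=\con(\varphi)V_\Z$.} The inclusion $\supseteq$ is clear. Let $x_0\in V_{--}$, and take a neighborhood basis $V=V^0\supseteq V^1\supseteq\cdots$ of open normal subgroups. Using (ii), choose successively $x_{k+1}\in V^{k+1}_{--}\cap x_kV^k_\Z$. The compact sets $x_kV^k_\Z\subseteq V^k_{--}$ are nested, so they have a common point. This point lies in $x_0V_\Z$ and in $\bigcap_kV^k_{--}=\con(\varphi)$.

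Since $\con(\varphi)$ is closed, (iii) shows that $V_{--}$ is compact. By Baire's theorem one of the groups $V_{[n,\infty)}$ is open in $V_{--}$, hence of finite index in it. So $V_{[n,\infty)}=V_{[n+1,\infty)}$ for some $n$, and then for all $n\in\Z$ by applying powers of $\varphi$. This means that $V_-=V_\Z$, and so $V_+=V_-V_+$ is open. The nested groups $\varphi^n(V_+)$ all have the same finite index in $K$, so they coincide. Their intersection $V_\Z$ thus equals the open group $V_+$.
\end{proof}

\subsection{The fixator of an axis}

The \textbf{tube} $T_r(l)$ is the set of points of $X$ at distance at most $r$ from the line $l$.

\begin{lemma}[closedness forces a finite action on tubes]\label{lem:finite}
Let $l$ be an axis of $h\in\Gb$, and let $K$ be the pointwise fixator of $l$ in $\Gb$. If $\con(h)$ is closed, then $K$ acts on each tube $T_r(l)$ through a finite group.
\end{lemma}

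\begin{proof}
The group $K$ is profinite and metrizable, and $h$ normalizes it. Conjugation by $h$ on $K$ has the closed contraction group $\con(h)\cap K$. Let $\tau$ be as in (F2), and let $V$ be the fixator in $K$ of the closed ball of radius $r+\tau$ around $l(0)$. Then $V$ is open and normal in $K$. By Proposition~\ref{prop:compact}, $\bigcap_n h^nVh^{-n}$ has finite index in $K$. It fixes all $\langle h\rangle$-translates of the ball, and these cover $T_r(l)$.
\end{proof}

\section{Outline of the proof of the Main Theorem}

Only statement~2 takes work. Say that a root $\delta$ \textbf{cuts} a set $Y\subseteq X$ if $Y$ contains two adjacent chambers of $\A$, one in $\delta$ and one in $-\delta$. Let $l$ be an axis of $h$. There are three steps.
\begin{enumerate}
\item After conjugating $h$, the line $l$ lies in $\A$.
\item The assumption on the type yields infinitely many roots that contain $l$ and cut one and the same tube around $l$.
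\item Non-trivial elements of their root groups fix $l$ and act on that tube in pairwise different ways. By Lemma~\ref{lem:finite}, $\con(h)$ is not closed.
\end{enumerate}

\section{Proof of the Main Theorem}

Theorem~\ref{thm:main} is a special case of the following result.

\begin{theorem}[strong version of the Main Theorem]\label{thm:strong}
Let $G$ be any group with a locally finite twin root datum of type $(W,S)$, and let $h\in\Gb$.
\begin{enumerate}
\item If $h$ is topologically periodic, then $\con(h)$ is trivial.
\item If $h$ is not topologically periodic, and $(W,S)$ is irreducible, non-spherical and non-affine, then $\con(h)$ is not closed.
\end{enumerate}
Moreover, no lift to $\Gb$ of an element of infinite order in $W$ is topologically periodic. Such elements exist whenever $W$ is infinite.
\end{theorem}

The first step is shared with \cite{BRR}, where it is carried out by folding the line with root groups.

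\begin{lemma}[moving a line into the standard apartment]\label{lem:line}
For every geodesic line $l$ in $X$ there is $g\in\Gb$ with $g.l(\R)\subseteq\A$.
\end{lemma}

\begin{proof}
By (F3), for each $n$ some $g_n\in G$ sends $l([-n,n])$ into $\A$ and $l(0)$ into $C$. By (F1) the sequence $(g_n)$ accumulates at some $g\in\Gb$, and $g$ has the required property.
\end{proof}

For the second step, which occupies the next three statements, \emph{assume that $(W,S)$ is irreducible, non-spherical and non-affine}. We begin by adapting the classical proof that the form of a finite Coxeter group is positive definite.

\begin{lemma}[unbounded inner products]\label{lem:unbounded}
If $u,v\in E\setminus E^\perp$, then $w\mapsto\form{wu}{v}$ is unbounded on $W$.
\end{lemma}

\begin{proof}
Suppose that it is bounded. By (F0) the orbits $Wu$ and $Wv$ both span $E$, so $w\mapsto\form{wx}{y}$ is bounded for all $x,y\in E$. Hence $W$ has bounded image in $\mathrm{GL}(E/E^\perp)$ and preserves a Euclidean scalar product on $E/E^\perp$. The eigenspaces of $\form{\cdot}{\cdot}$ relative to this scalar product are $W$-invariant, so by (F0) there is only one. Its eigenvalue is positive because $\form{\alpha_s}{\alpha_s}=1$. The form on $E$ is therefore positive semidefinite, contrary to (F0).
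\end{proof}

The next lemma is the weak form of \cite[Theorem~14]{CR} mentioned in the introduction. Its proof starts with a standard fact about dominance of roots \cite{BH}.

\begin{lemma}[splitting a root]\label{lem:split}
Every root contains two disjoint roots.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:pair}
\text{if }\form{\alpha}{\beta}<-1,\text{ then }\alpha,\beta\text{ are disjoint or }-\alpha,-\beta\text{ are disjoint.}
\end{equation}
Otherwise, after a translation, $\alpha$ and $\beta$ are positive and some $w\in W$ makes both negative. Write $\form{\alpha}{\beta}=-\cosh\theta$ with $\theta>0$. The roots $\alpha,\ r_\alpha\beta,\ r_\alpha r_\beta\alpha,\dots$ are the vectors $\bigl(\sinh((n+1)\theta)\,\alpha+\sinh(n\theta)\,\beta\bigr)/\sinh\theta$ for $n\ge0$. These are infinitely many positive roots made negative by $w$, which is impossible.

Now let $\alpha$ be any root. It suffices to prove the lemma for one root in the orbit $W\alpha$. The Coxeter diagram is connected and has at least three vertices. So it has an edge $\{s,t\}$ and a third vertex $u$ joined to $s$ or $t$. Then $\form{\alpha_s+\alpha_t}{\alpha_u}<0$, so $\alpha_s+\alpha_t\notin E^\perp$. Put
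\[
a:=\form{\alpha}{\alpha_s},\qquad b:=\form{\alpha}{\alpha_t},\qquad \kappa:=-\form{\alpha_s}{\alpha_t}\in[\tfrac12,1].
\]
By Lemma~\ref{lem:unbounded} we may move $\alpha$ within its orbit so that $|a+b|\ge2$. Then
\[
q:=a^2+b^2+2\kappa ab=\kappa(a+b)^2+(1-\kappa)(a^2+b^2)\ge2.
\]
Consider the roots
\[
\beta:=st\alpha=\alpha-2(a+2\kappa b)\alpha_s-2b\alpha_t,\qquad
\gamma:=ts\alpha=\alpha-2a\alpha_s-2(b+2\kappa a)\alpha_t.
\]
Their difference $4\kappa(a\alpha_t-b\alpha_s)$ has inner product $16\kappa^2q$ with itself. Hence
\[
\form{\alpha}{\beta}=\form{\alpha}{\gamma}=1-2q\le-3,\qquad
\form{\beta}{\gamma}=1-8\kappa^2q\le-3.
\]
So \eqref{eq:pair} applies to each of the three pairs, and the same alternative holds for all of them. Indeed, if for instance $\alpha,\beta$ were disjoint and $-\alpha,-\gamma$ were disjoint, then $\beta\subseteq-\alpha\subseteq\gamma$, and the pair $\beta,\gamma$ would satisfy neither alternative. Thus either $\alpha,\beta,\gamma$ or their negatives are pairwise disjoint. In the first case $-\alpha$ contains two disjoint roots, and in the second case $\alpha$ does. Since $-\alpha=r_\alpha\alpha$ lies in $W\alpha$, we are done.
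\end{proof}

\begin{proposition}[infinitely many roots cut one tube]\label{prop:tube}
For every geodesic line $l$ in $\A$ there is $r>0$ such that $T_r(l)$ is cut by infinitely many roots $\delta$ with $l(\R)\subseteq|\delta|$.
\end{proposition}

\begin{proof}
For each $s\in S$ choose disjoint roots $\beta_s,\gamma_s\subseteq\alpha_s$. Choose a bounded set $Y\supseteq C$ that is cut by all of these finitely many roots, and let $r$ be its diameter.

Fix $n\in\mathbb{N}$ and pick $w\in W$ with $l(n)\in wC$. Since $wC=\bigcap_s|w\alpha_s|$ is bounded, there is $s\in S$ such that $l$ leaves $|w\alpha_s|$ at some time after $n$. The function $t\mapsto d(l(t),|w\alpha_s|)$ is convex, is zero at $n$, and is positive at a later time. It therefore tends to infinity as $t\to+\infty$.

The convex sets $|{-w\beta_s}|$ and $|{-w\gamma_s}|$ cover $\A$, and both contain $|{-w\alpha_s}|$. Their preimages under $l$ are thus intervals that cover $\R$ and both contain all large $t$. So one of these preimages is $\R$. Let $\delta_n\in\{-w\beta_s,-w\gamma_s\}$ be a root with $l(\R)\subseteq|\delta_n|$.

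The root $\delta_n$ cuts $wY\subseteq T_r(l)$. Since $l(n)\in wY$ and $-\delta_n\subseteq w\alpha_s$, we also have
\[
d(l(n),|{-\delta_n}|)\le r\qquad\text{and}\qquad\lim_{t\to+\infty}d(l(t),|{-\delta_n}|)=\infty.
\]
Hence no root equals $\delta_n$ for infinitely many $n$, and the sequence $(\delta_n)$ takes infinitely many values.
\end{proof}

It remains to take the third step and to check the easy assertions.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We start with statement~2. Since point stabilizers are compact, $h$ has no fixed point, so it has an axis $l$. By Lemma~\ref{lem:line} we may conjugate $h$ so that $l$ lies in $\A$. Take $r$ and infinitely many roots $\delta$ as in Proposition~\ref{prop:tube}. For each of them pick a non-trivial $x_\delta\in U_\delta$. By (F4), $x_\delta$ fixes $l$ pointwise.

Suppose that $x_\delta$ and $x_{\delta'}$ agree on $T_r(l)$. The tube contains adjacent chambers $c\in\delta$ and $c'\in-\delta$. By (F4), $x_\delta$ fixes $c$ and moves $c'$, and so $x_{\delta'}$ does the same. By (F4) again, $\delta'$ contains $c$ and not $c'$, which forces $\delta'=\delta$. The fixator of $l$ thus induces infinitely many different maps on $T_r(l)$. By Lemma~\ref{lem:finite}, $\con(h)$ is not closed.

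For statement~1, let $h$ be topologically periodic. Then every bounded subset of $X$ lies in a bounded $\langle h\rangle$-invariant set. The fixators of such sets form a neighborhood basis of $e$ and are normalized by $h$. An element of $\con(h)$ therefore lies in all of them, and is trivial.

Finally, let $h$ be a lift of an element $w\in W$ of infinite order. The chambers $h^kC=w^kC$ are pairwise distinct, so their union is unbounded and $h$ is not topologically periodic. If $W$ is infinite, such a $w$ exists by Schur's theorem that finitely generated linear torsion groups are finite.
\end{proof}

\end{document}
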